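\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\om}{\mathfrak{m}}
\newcommand{\cp}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\notion}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Mink}{Mink}
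\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof that the percolation interface converges in the natural parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Holden, Li, and Sun that the interface of critical site percolation on the triangular lattice, run at constant speed, converges to $\SLE_6$ parametrized by its $7/4$-dimensional Minkowski content. Like the original proof, ours starts from the interface measure of Garban, Pete, and Schramm and the Minkowski content of Lawler and Rezaei. We identify the two by a first moment computation: by locality, $\SLE_6$ hits a small square with asymptotically the same probability as a disk of equal logarithmic capacity. Convergence of the parametrized curves then follows from a deterministic lemma.
\end{abstract}

\section{Introduction}

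The interface of critical site percolation on the triangular lattice converges to Schramm's $\SLE_6$ \cite{Schramm}, by the work of Smirnov \cite{Smirnov} and of Camia and Newman \cite{CN}. That result concerns curves modulo reparametrization, and says nothing about the number of steps the interface takes.

Garban, Pete, and Schramm \cite{GPS} showed that the normalized counting measure on the interface also has a limit, which can be recovered by counting small squares that the $\SLE_6$ curve hits. They left open whether this measure parametrizes the curve. On the continuum side, the natural parametrization of SLE was constructed in \cite{LS,LZ}, and Lawler and Rezaei \cite{LR} showed that it is given by Minkowski content.

Holden, Li, and Sun \cite{HLS} connected the two theories. They proved that the measures of \cite{GPS} and \cite{LR} are proportional, and then that the interface converges in the natural parametrization. In this paper we give a simpler proof of both statements. Their second result, on pivotal points, is not treated here.

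\subsection{The interface and its natural parametrization}

Let $\Omega$ be a Jordan domain with smooth boundary and let $a,b\in\p\Omega$ be distinct. Let $\eta\bT$ be the triangular lattice of mesh $\eta$. As in \cite{HLS}, let $\Omega_\eta$ be the largest lattice polygon whose interior sites lie in $\Omega$ and form a connected set. The boundary edges closest to $a$ and $b$ cut its boundary into two arcs. Color the counterclockwise arc from $a$ to $b$ black and the other one white, and color the interior sites by independent fair coin tosses. The \notion{interface} $\gamma_\eta$ is the path on the dual hexagonal lattice, from the first marked edge to the second, with white on its left and black on its right.

For $r\ge\eta$, let $\alpha_2^\eta(\eta,r)$ be the two-arm probability, that is, the probability for critical percolation on $\eta\bT$ that a black path and a white path join neighbors of the origin to $\p[-r,r]^2$.

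Let $\gamma:[0,\infty]\to\ol\Omega$ be a chordal $\SLE_6$ in $\Omega$ from $a$ to $b$, with the capacity parametrization inherited from the upper half-plane $\bbH$. For $A\subset\C$ put $A^r=\{z:\dist(z,A)\le r\}$. The $7/4$-dimensional \notion{Minkowski content} of $A$ is
\[
\Mink(A)=\lim_{r\to0}r^{-1/4}\Area(A^r),
\]
when the limit exists. By \cite{LR}, the function $\Theta_t=\Mink(\gamma[0,t])$ is a.s.\ a homeomorphism from $[0,\infty]$ onto a bounded interval $[0,\Theta_\infty]$. The \notion{natural parametrization} of $\gamma$ is $\wh\gamma=\gamma\circ\Theta^{-1}$. The \notion{occupation measure} of a curve $x:[0,T]\to\C$ is the image under $x$ of Lebesgue measure. We write $\om$ for the occupation measure of $\wh\gamma$.

For curves $x:[0,T]\to\C$ and $x':[0,T']\to\C$, set
\[
d_\cU(x,x')=\inf_h\|x'\circ h-x\|_\infty,\qquad
\rho(x,x')=|T-T'|+\sup_{0\le s\le1}|x(sT)-x'(sT')|,
\]
where $h$ ranges over increasing homeomorphisms from $[0,T]$ to $[0,T']$. The following is \cite[Theorem 1.4]{HLS}.

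\begin{theorem}\label{thm:conv}
There is a constant $c_{\rm l}>0$ such that the following holds. Let $\wh\gamma_\eta$ be $\gamma_\eta$ run at constant speed, taking time $c_{\rm l}\,\eta^2/\alpha^\eta_2(\eta,1)$ for each edge. Then $\wh\gamma_\eta$ converges in law to $\wh\gamma$ for the metric $\rho$ as $\eta\to0$.
\end{theorem}

Let $\delta_e$ be the uniform probability measure on the edge $e$, and define the \notion{interface measure}
\[
\tau_\eta=\frac{\eta^2}{\alpha_2^\eta(\eta,1)}\sum_{e\in\gamma_\eta}\delta_e .
\]

\begin{theorem}[{\cite[Section 5.3]{GPS}}]\label{thm:GPS}
As $\eta\to0$, the pair $(\gamma_\eta,\tau_\eta)$ converges in law to a pair $(\gamma,\tau)$, for $d_\cU$ in the first coordinate and the weak topology in the second. The finite measure $\tau$ is a measurable function of $\gamma$, is supported on its range, and is not a.s.\ zero.
\end{theorem}

The main step towards Theorem~\ref{thm:conv} is the following, which is \cite[Theorem 1.6]{HLS}.

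\begin{theorem}\label{thm:equal}
There is a constant $\lambda\in(0,\infty)$ such that $\tau=\lambda\om$ a.s.
\end{theorem}

\subsection{The proof and its relation to earlier work}

The measure $\tau$ is obtained from the squares that $\gamma$ hits, and $\om$ from the disks that it hits. Up to the time it hits an obstacle, $\SLE_6$ is invariant under conformal maps of the \emph{complement} of the obstacle. The complement of a small square can be mapped to the complement of a small disk, so the known one-point estimate for disks gives one for squares, in every simply connected domain. It follows that, given the past of the curve, $\tau$ and $\lambda\om$ assign the same expected mass to its future. The difference of the masses they assign to the past is then a continuous martingale of finite variation, and therefore vanishes. This is Section~\ref{sec:equal}. Section~\ref{sec:conv} deduces Theorem~\ref{thm:conv} by a deterministic argument.

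The proof in \cite{HLS} instead runs the second moment and coupling argument of \cite{GPS} a second time, in the continuum. This requires the full scaling limit of percolation, two-point and three-arm estimates, and an extension of the coupling to domains that are not Jordan. Tightness for $\rho$ and the identification of the limit are then proved separately. None of these steps is needed here. The results of \cite{GPS} that we quote, Theorem~\ref{thm:GPS} and Proposition~\ref{prop:box}, are also quoted in \cite{HLS}, and neither involves Minkowski content or a parametrization. We use no result proved in \cite{HLS}.

Several of the ideas come from elsewhere. The martingale characterization of natural length is due to Lawler and Sheffield \cite{LS}. It is used in \cite{LR}, and by Lawler and Viklund \cite{LV} for loop-erased random walk. Our martingale step is closest to the one with which Zhan \cite{Zhan26} identifies an exact Hausdorff measure of SLE with $\om$. There conformal covariance comes from a deterministic change of variables, which is not available for box counts. Locality of $\SLE_6$, also in multiply connected domains, is due to Lawler, Schramm, and Werner \cite{LSW1,LSWrest}, and was developed for annuli by Dub\'edat \cite{Dub} and Zhan \cite{Zhan04}. See also \cite{Cap} for SLE hitting probabilities of general small sets. The principle that an unparametrized curve and its occupation measure determine the parametrized curve was used by Alberts, Kozdron, and Masson \cite{AKM} for simple limit curves. Lemma~\ref{lem:det} is a version that allows double points.

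Related identifications for other fractals are in \cite{CL,MY}, and convergence of counting measures for FK interfaces on the square lattice is the subject of the preprint \cite{FK}. By \cite{DGLZ}, the time step in Theorem~\ref{thm:conv} is asymptotic to a multiple of $\eta^{7/4}$. We do not use these four works.

\section{Preliminaries}\label{sec:pre}

In this section we state the results we quote, and prove two standard lemmas.

\subsection{Notation}

We write $f\lesssim g$ if $f\le Cg$ for a deterministic constant $C$, which may depend on $\Omega$. The unit disk is $\D$. The letter $\eps$ always denotes a number $2^{-n}$ with integer $n\ge0$. A \notion{dyadic square} of side $\eps$ is a closed square $\eps([j,j+1]\times[k,k+1])$ with $j,k\in\Z$. Every open set is the union of the maximal dyadic squares it contains, and these have disjoint interiors. For a square $Q$, let $2Q$ be the concentric square of twice the side length.

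Put $\Gamma_t=\gamma[0,t]$ and $\Gamma=\Gamma_\infty$, and let $(\cF_t)$ be the completed filtration of $\gamma$. For $t<\infty$, let $\Omega_t$ be the component of $\Omega\setminus\Gamma_t$ with $b$ on its boundary. Then $\Gamma\setminus\Gamma_t\subset\Omega_t\cup\p\Omega$. For a simply connected domain $D\ne\C$ with distinct prime ends $x,y$ and a compact set $K\subset D$, let
\[
p_{D,x,y}(K)=\P[\text{an $\SLE_6$ in $D$ from $x$ to $y$ hits $K$}].
\]
By the domain Markov property, $\P[\Gamma\cap K\ne\emptyset\mid\cF_t]=p_{\Omega_t,\gamma(t),b}(K)$ on the event $\{K\subset\Omega_t\}$.

\subsection{Green's function and Minkowski content}

By \cite[Theorem 2.3]{LR}, there is a constant $c_0>0$ such that, uniformly in distinct $x,y\in\p\D$,
\begin{equation}\label{eq:disk}
p_{\D,x,y}(r\ol\D)=r^{1/4}\big(c_0|x-y|^{1/3}+o(1)\big)\qquad\text{as }r\to0.
\end{equation}
For $z\in D$, let $f_z:D\to\D$ be the conformal map with $f_z(z)=0$ and $f_z'(z)>0$. The \notion{Green's function} is the positive continuous function
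\[
G_{D,x,y}(z)=c_0\,f_z'(z)^{1/4}\,|f_z(x)-f_z(y)|^{1/3}.
\]
We abbreviate $G_t=G_{\Omega_t,\gamma(t),b}$. Integrals of $G_t$ are with respect to area.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{LR}}]\label{thm:LR}
The following hold.
\begin{enumerate}
\item[(a)] Almost surely, $\om(\gamma[s,t])=\Theta_t-\Theta_s$ for all $0\le s\le t\le\infty$.
\item[(b)] Almost surely, $r^{-1/4}\Area(B\cap\Gamma^r)\to\om(B)$ as $r\to0$, for every dyadic square $B\subset\Omega$.
\item[(c)] The mean measure of $\om$ is finite and has density $\mathbf 1_\Omega G_0$. For each $t\in[0,\infty)$,
\[
\E[\Theta_\infty-\Theta_t\mid\cF_t]=\int_{\Omega_t}G_t .
\]
\end{enumerate}
\end{theorem}

In \cite{LR} these facts are stated in $\bbH$, and the passage to $\D$ by conformal covariance is explained after Theorem 1.1 there. The same applies to $\Omega$, since a conformal map from $\D$ to $\Omega$ extends to a diffeomorphism of the closures.

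\subsection{The interface measure as a box count}

For a compact set $A$, let $[A]_\eps$ be the union of the dyadic squares $Q$ of side $\eps$ with $2Q\cap A\neq\emptyset$. Clearly
\begin{equation}\label{eq:boxes}
[A]_\eps\subset A^{3\eps}\qquad\text{and}\qquad[A\cup A']_\eps=[A]_\eps\cup[A']_\eps .
\end{equation}
The following approximation is the way $\tau$ is shown in \cite{GPS} to be a function of $\gamma$.%
\footnote{The estimate in \cite{GPS} is written on the lattice. In our notation it says that, for certain deterministic $w_{\eps,\eta}\ge0$, the $L^2$ norm of $\tau_\eta(B)-w_{\eps,\eta}\Area(B\cap[\gamma_\eta]_\eps)$ tends to $0$ as $\eta\to0$ and then $\eps\to0$. For fixed $\eps$, the variables $\tau_\eta(B)$ and $\Area(B\cap[\gamma_\eta]_\eps)$ converge jointly in law to $\tau(B)$ and $\Area(B\cap[\Gamma]_\eps)$, because $\tau(\p B)=0$ (Lemma~\ref{lem:null}) and $\SLE_6$ a.s.\ enters any given square that it touches. Fatou's lemma gives the form stated here, with $w_\eps=\liminf_{\eta\to0}w_{\eps,\eta}$.}

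\begin{proposition}[{\cite[Sections 4 and 5.3]{GPS}}]\label{prop:box}
There are deterministic numbers $w_\eps\ge0$, not depending on $(\Omega,a,b)$, such that for every dyadic square $B\subset\Omega$,
\[
w_\eps\Area(B\cap[\Gamma]_\eps)\to\tau(B)\qquad\text{in $L^2$ as }\eps\to0.
\]
\end{proposition}

We write $\nu_\eps^A(B)=w_\eps\Area(B\cap[A]_\eps)$. We assume nothing about the size of $w_\eps$.

\subsection{A two-arm bound}

Two-arm probabilities are quasi-multiplicative, and the two-arm exponent is $1/4<1/2$ \cite{SW,Nolin}. We use these facts only through their standard consequence
\begin{equation}\label{eq:arm}
\alpha_2^\eta(\eta,r)\lesssim r^{-1/2}\,\alpha_2^\eta(\eta,1),\qquad\eta\le r\le1 .
\end{equation}

\begin{lemma}\label{lem:null}
The total mass of $\tau$ is integrable. Almost surely, neither $\tau$ nor $\om$ charges $\p\Omega$ or the boundary of any dyadic square.
\end{lemma}

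\begin{proof}
For $\om$ this follows from Theorem~\ref{thm:LR}(c). Let $d(z)=1\wedge\dist(z,\p\Omega)$. If an edge $e$ belongs to $\gamma_\eta$, the two sites it separates are joined to $\p\Omega_\eta$ by a black and a white path. Since $\p\Omega_\eta$ lies within $O(\eta)$ of $\p\Omega$, the bound \eqref{eq:arm} gives
\[
\P[e\in\gamma_\eta]\lesssim(\eta\vee d(z))^{-1/2}\,\alpha_2^\eta(\eta,1)\qquad\text{whenever }\dist(z,e)\le\eta .
\]
Sum over $e$ and use Fatou's lemma. For continuous compactly supported $\varphi\ge0$ we get
\[
\E\int\varphi\,d\tau\le\liminf_{\eta\to0}\E\int\varphi\,d\tau_\eta\lesssim\int_\C\varphi(z)\,d(z)^{-1/2}\,d\Area(z).
\]
As $\p\Omega$ is smooth, $d^{-1/2}$ is locally integrable. So the mean measure of $\tau$ is finite and absolutely continuous.
\end{proof}

\subsection{Locality around an obstacle}

The next lemma is a form of the locality of $\SLE_6$; see \cite[Theorem 2.2]{LSW1} and \cite[Section 3]{Dub}. We include the argument because the map $\psi$ need not extend over $K$.

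\begin{lemma}\label{lem:local}
Let $K,K'\subset\D$ be closed Jordan regions, and let $\psi:\D\setminus K\to\D\setminus K'$ be a conformal bijection that takes $\p\D$ to itself. Then $p_{\D,x,y}(K)=p_{\D,\psi(x),\psi(y)}(K')$ for all distinct $x,y\in\p\D$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the inequality $\le$. Composing with M\"obius maps, we may replace $\D$ by $\bbH$ and assume that $x=\psi(x)=0$ and $y=\psi(y)=\infty$. Let $\beta$ be an $\SLE_6$ in $\bbH$ with Loewner maps $g_t:H_t\to\bbH$ and driving function $W$, and let $\sigma=\inf\{t:K\not\subset H_t\}$.

For $t<\sigma$, the map $\psi$ is conformal near the hull of $\beta[0,t]$ and is real on the real line. Hence $\psi\circ\beta$ generates a Loewner chain $\wt g_t$. Put $h_t=\wt g_t\circ\psi\circ g_t^{-1}$. By the coordinate change formulas for such maps (\cite[Section 5]{LSWrest}, \cite[Section 4.6]{Lawler}), this chain has driving function $h_t(W_t)$ and capacity time $\int_0^th_s'(W_s)^2ds$, and $(\p_th_t)(W_t)=-3h_t''(W_t)$. Since $d\langle W\rangle_t=6\,dt$, It\^o's formula gives
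\[
d\,h_t(W_t)=h_t'(W_t)\,dW_t .
\]
So, after a time change and on an enlarged probability space, $\psi\circ\beta|_{[0,\sigma)}$ is an initial segment of an $\SLE_6$ curve $\beta'$ in $\bbH$.

Suppose that $\beta$ hits $K$, for the first time at $t_0$. For $t<t_0$, the connected set $K$ avoids $\beta[0,t]$ and contains the point $\beta(t_0)\in\ol{H_t}$, so $K\subset H_t$. Thus $t_0\le\sigma$. As $t\uparrow t_0$, the points $\psi(\beta(t))$ approach $K'$. They lie in the range of $\beta'$, which is closed, so $\beta'$ hits $K'$.
\end{proof}

\section{Identification of the two measures}\label{sec:equal}

In this section we prove Theorem~\ref{thm:equal}. Let $S=[-1,1]^2$ and let $\cp$ be its logarithmic capacity. This means that there is a conformal bijection $\phi:\C\setminus S\to\{|w|>\cp\}$ with $\phi(w)=w+O(1)$ at infinity. The one estimate we need is the following.

\begin{proposition}\label{prop:square}
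Let $D\neq\C$ be a simply connected domain with distinct prime ends $x,y$. Uniformly for $z$ in compact subsets of $D$,
\[
p_{D,x,y}(z+sS)=(\cp s)^{1/4}\big(G_{D,x,y}(z)+o(1)\big)\qquad\text{as }s\to0.
\]
\end{proposition}

We first deduce Theorem~\ref{thm:equal} through two lemmas, and prove the proposition at the end of the section.

\begin{lemma}\label{lem:mean}
The limit $\lambda=\lim_{\eps\to0}(\cp\eps)^{1/4}w_\eps$ exists in $(0,\infty)$. For each $t\in[0,\infty)$,
\[
\E[\tau(\Omega_t)\mid\cF_t]=\lambda\int_{\Omega_t}G_t\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Fix $t$ and a dyadic square $B\subset\Omega$, and work on the event $\{B\subset\Omega_t\}\in\cF_t$. A dyadic square $Q$ of side $\eps$ and center $q$ has $2Q=q+\eps S$. For small $\eps$, all such squares $2Q$ with $Q\subset B$ lie in $\Omega_t$. By the Markov property, Proposition~\ref{prop:square} in the domain $\Omega_t$, and convergence of Riemann sums, a.s.
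\begin{equation}\label{eq:cond}
\E[\nu_\eps^\Gamma(B)\mid\cF_t]
=w_\eps\sum_{Q\subset B}\eps^2\,p_{\Omega_t,\gamma(t),b}(2Q)
=(\cp\eps)^{1/4}w_\eps\Big(\int_BG_t+o(1)\Big).
\end{equation}
By Proposition~\ref{prop:box}, the left side tends to $\E[\tau(B)\mid\cF_t]$ in $L^1$.

Taking $t=0$, we see that $\lambda$ exists and is finite, and that $\E[\tau(B)]=\lambda\int_BG_0$ for every $B$. Since $\tau(\p\Omega)=0$ and $\tau$ is not a.s.\ zero, $\lambda>0$. For general $t$, \eqref{eq:cond} now gives
\[
\E[\tau(B)\mid\cF_t]=\lambda\int_BG_t\qquad\text{a.s.\ on }\{B\subset\Omega_t\}.
\]
Multiply by the indicator that $B$ is a maximal dyadic square of $\Omega_t$, which is $\cF_t$-measurable, and sum over $B$ using Lemma~\ref{lem:null}.
\end{proof}

\begin{lemma}\label{lem:adapted}
The process $t\mapsto\tau(\Gamma_t)$ is a.s.\ continuous, and is adapted to $(\cF_t)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:box} and a diagonal argument, there is a deterministic sequence $\eps\to0$ along which, a.s., $\nu^\Gamma_\eps(B)\to\tau(B)$ for all dyadic squares $B\subset\Omega$. Limits in $\eps$ below are along this sequence.

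By \eqref{eq:boxes} and Lemma~\ref{lem:mean}, $\nu_\eps^\Gamma(B)\lesssim\eps^{-1/4}\Area(B\cap\Gamma^{3\eps})$. Theorem~\ref{thm:LR}(b) then gives $\tau(B)\le C\om(B)$ for all these squares, with $C$ deterministic. By Lemma~\ref{lem:null} the inequality extends to open sets, and hence
\begin{equation}\label{eq:dom}
\tau\le C\om\qquad\text{a.s.}
\end{equation}
In particular $0\le\tau(\Gamma_t)-\tau(\Gamma_s)\le C(\Theta_t-\Theta_s)$ for $s\le t$, by Theorem~\ref{thm:LR}(a). This proves continuity.

Now fix $t$, and let $P=\gamma[0,t]$ and $F=\gamma[t,\infty]$ be the past and the future. By Theorem~\ref{thm:LR}(a), $\om(P)+\om(F)=\om(P\cup F)$. So $\om(P\cap F)=0$, and $\tau(P\cap F)=0$ by \eqref{eq:dom}. We claim that for each dyadic square $B\subset\Omega$,
\begin{equation}\label{eq:past}
\nu_\eps^P(B)\to\tau(B\cap P)\qquad\text{a.s.}
\end{equation}
To see this, divide $B$ into dyadic squares $R$ of a fixed side $\delta$, and use \eqref{eq:boxes}.
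\begin{itemize}
\item If $R\cap P=\emptyset$, then $\nu_\eps^P(R)=0=\tau(R\cap P)$ for small $\eps$.
\item If $R\cap F=\emptyset$, then $\nu^P_\eps(R)=\nu_\eps^\Gamma(R)$ for small $\eps$, and this tends to $\tau(R)=\tau(R\cap P)$.
\item Otherwise $R\subset P^{2\delta}\cap F^{2\delta}$. Since $\nu^P_\eps\le\nu^\Gamma_\eps$, every limit point of $\nu_\eps^P(R)$ lies in $[0,\tau(R)]$, and so does $\tau(R\cap P)$.
\end{itemize}
Summing over $R$ gives $\limsup_{\eps\to0}|\nu_\eps^P(B)-\tau(B\cap P)|\le\tau(P^{2\delta}\cap F^{2\delta})$. As $\delta\to0$, the right side decreases to $\tau(P\cap F)=0$, which proves \eqref{eq:past}. Thus $\tau(B\cap P)$ is $\cF_t$-measurable. Summing over the maximal dyadic squares of $\Omega$ shows that $\tau(P)$ is too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $M_t=\tau(\Gamma_t)-\lambda\Theta_t$ for $t\in[0,\infty]$. This process starts at $0$, has finite variation, and is continuous and adapted by Lemma~\ref{lem:adapted}. It is bounded by the integrable variable $\tau(\Gamma)+\lambda\Theta_\infty$. Since $\tau$ is carried by $\Gamma\cap\Omega$, we have $\tau(\Gamma\setminus\Gamma_t)=\tau(\Omega_t)$. By Lemma~\ref{lem:mean} and Theorem~\ref{thm:LR}(c),
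\[
\E[M_\infty-M_t\mid\cF_t]=\E[\tau(\Omega_t)\mid\cF_t]-\lambda\,\E[\Theta_\infty-\Theta_t\mid\cF_t]=0 .
\]
So $M$ is a continuous martingale of finite variation, and vanishes identically. In other words, a.s.\ $\tau(\Gamma_t)=\lambda\om(\Gamma_t)$ for all $t$.

Given $\delta>0$, choose $0=t_0<\dots<t_n=\infty$ such that each $\gamma[t_{i-1},t_i]$ has diameter at most $\delta$. The sets $\Gamma_0$ and $\Gamma_{t_i}\setminus\Gamma_{t_{i-1}}$ partition $\Gamma$. Each has diameter at most $\delta$ and has the same mass under $\tau$ and $\lambda\om$. Letting $\delta\to0$, we see that the two measures give the same integral to every continuous function.
\end{proof}

It remains to compare squares with disks.

\begin{proof}[Proof of Proposition~\ref{prop:square}]
We first treat $D=\D$ and $z=0$, uniformly in $x,y$. For small $s$, let
\[
\psi_s:\D\setminus sS\to\D\setminus r_s\ol\D
\]
be a conformal map onto a round annulus that takes $\p\D$ to itself. It extends analytically across $\p\D$ by reflection. We claim that
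\begin{equation}\label{eq:annulus}
r_s=\cp s\,(1+O(s))\qquad\text{and}\qquad|\psi_s'|=1+O(1/|\log s|)\quad\text{on }\p\D .
\end{equation}

The function $\phi(w)-w$ is bounded on $\C\setminus S$, say by $C$. So $w\mapsto s\phi(w/s)$ maps $\C\setminus sS$ onto $\{|w|>\cp s\}$ and moves no point by more than $Cs$. The image of $\D\setminus sS$ therefore contains the annulus $\{\cp s<|w|<1-Cs\}$ and is contained in $\{\cp s<|w|<1+Cs\}$. Monotonicity of the conformal modulus gives the first claim.

For the second, consider the harmonic function $u(w)=\log|\psi_s(w)/w|$ on $\D\setminus sS$. It vanishes on $\p\D$. On $\p(sS)$ we have $|\psi_s|=r_s$ and $s\le|w|\le2s$, so $|u|\le C'$ there, with $C'$ independent of $s$. By the maximum principle,
\[
|u(w)|\le C'\,\frac{\log|w|}{\log(2s)},\qquad w\in\D\setminus sS .
\]
The radial derivative of $u$ on $\p\D$ is $|\psi_s'|-1$. Its absolute value is therefore at most $C'/|\log(2s)|$, which proves \eqref{eq:annulus}.

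By \eqref{eq:annulus}, $\psi_s$ changes the length of each arc of $\p\D$ by $o(1)$, so $|\psi_s(x)-\psi_s(y)|=|x-y|+o(1)$ uniformly. Lemma~\ref{lem:local} and \eqref{eq:disk} now give, uniformly in $x,y$,
\begin{equation}\label{eq:square}
p_{\D,x,y}(sS)=p_{\D,\psi_s(x),\psi_s(y)}(r_s\ol\D)=(\cp s)^{1/4}\big(c_0|x-y|^{1/3}+o(1)\big).
\end{equation}

For general $D$, conformal invariance gives $p_{D,x,y}(z+sS)=p_{\D,f_z(x),f_z(y)}(f_z(z+sS))$. For $z$ in a compact subset of $D$, the derivative $f_z'(z)$ is bounded away from $0$ and $\infty$, and the first order Taylor expansions of $f_z$ at $z$ and of $f_z^{-1}$ at $0$ have uniformly quadratic errors. Hence, for some $C''$ and all small $s$,
\[
(1-C''s)f_z'(z)\,sS\ \subset\ f_z(z+sS)\ \subset\ (1+C''s)f_z'(z)\,sS .
\]
Applying \eqref{eq:square} to the inner and the outer square completes the proof.
\end{proof}

\begin{remark}
The proof also gives the ratio between box counts and Minkowski content. If $N_\eps$ is the number of dyadic squares $Q\subset B$ of side $\eps$ such that $\gamma$ hits $2Q$, then $\eps^{7/4}N_\eps\to\cp^{1/4}\,\om(B)$ in $L^2$, for every dyadic square $B\subset\Omega$.
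\end{remark}

\section{Convergence in the natural parametrization}\label{sec:conv}

The passage from measures to parametrized curves needs no further estimate.

\begin{lemma}\label{lem:det}
Let $x_n:[0,T_n]\to\C$ and $x:[0,T]\to\C$ be continuous curves with occupation measures $\mu_n$ and $\mu$. Suppose that $d_\cU(x,x_n)\to0$, that $\mu_n\to\mu$ weakly, and that
\begin{equation}\label{eq:nooverlap}
\mu(x[0,t])=t\quad\text{and}\quad\mu(x[t,T])=T-t\qquad\text{for all }t\in[0,T].
\end{equation}
Then $\rho(x,x_n)\to0$.
\end{lemma}

\begin{proof}
The total masses converge, so $T_n\to T$. Choose increasing homeomorphisms $h_n:[0,T]\to[0,T_n]$ with $\|x_n\circ h_n-x\|_\infty\to0$. Fix $t\in[0,T]$ and $\delta>0$. For large $n$, the curve $x_n$ spends the whole time interval $[0,h_n(t)]$ in the closed set $(x[0,t])^\delta$. Hence
\[
\limsup_{n\to\infty}h_n(t)\le\limsup_{n\to\infty}\mu_n\big((x[0,t])^\delta\big)\le\mu\big((x[0,t])^\delta\big).
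\]
Letting $\delta\to0$ and using \eqref{eq:nooverlap}, we get $\limsup_nh_n(t)\le t$. The same argument for $x[t,T]$ gives $\limsup_n(T_n-h_n(t))\le T-t$. Thus $h_n(t)\to t$, and the convergence is uniform because each $h_n$ is increasing. It follows that $h_n^{-1}(sT_n)\to sT$ uniformly in $s\in[0,1]$. Finally,
\[
|x_n(sT_n)-x(sT)|\le\|x_n\circ h_n-x\|_\infty+\big|x(h_n^{-1}(sT_n))-x(sT)\big|,
\]
and the right side tends to $0$ uniformly in $s$ because $x$ is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Take $c_{\rm l}=1/\lambda$. By Lemma~\ref{lem:mean}, this constant does not depend on $(\Omega,a,b)$. The occupation measure of $\wh\gamma_\eta$ is then $\tau_\eta/\lambda$. Let $\eta_n\to0$. By Theorems~\ref{thm:GPS} and~\ref{thm:equal} and the Skorokhod representation theorem, there is a coupling in which, a.s.,
\[
d_\cU(\wh\gamma,\wh\gamma_{\eta_n})\to0\qquad\text{and}\qquad\tau_{\eta_n}/\lambda\to\om\quad\text{weakly}.
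\]
By Theorem~\ref{thm:LR}(a), the curve $\wh\gamma$ a.s.\ satisfies \eqref{eq:nooverlap}. Lemma~\ref{lem:det} gives $\rho(\wh\gamma,\wh\gamma_{\eta_n})\to0$ a.s. Since the sequence $\eta_n$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKM} T.~Alberts, M.~J. Kozdron, and R.~Masson. Some partial results on the convergence of loop-erased random walk to SLE(2) in the natural parametrization. \emph{J. Stat. Phys.} 153 (2013). arXiv:1304.5013.

\bibitem{CL} G.~Cai and X.~Li. On natural measures of SLE- and CLE-related random fractals. arXiv:2205.01584.

\bibitem{CN} F.~Camia and C.~M. Newman. Critical percolation exploration path and $\SLE_6$: a proof of convergence. \emph{Probab. Theory Related Fields} 139 (2007), 473--519.

\bibitem{Cap} \emph{Capacity criteria for hitting probabilities with applications to Brownian loop soups and SLE}. Preprint, arXiv:2612.44545.

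\bibitem{DGLZ} H.~Du, Y.~Gao, X.~Li, and Z.~Zhuang. Sharp asymptotics for arm probabilities in critical planar percolation. arXiv:2205.15901.

\bibitem{Dub} J.~Dub\'edat. Critical percolation in annuli and $\SLE_6$. \emph{Comm. Math. Phys.} 245 (2004). arXiv:math/0306056.

\bibitem{GPS} C.~Garban, G.~Pete, and O.~Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26 (2013), 939--1024.

\bibitem{HLS} N.~Holden, X.~Li, and X.~Sun. Natural parametrization of percolation interface and pivotal points. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022). arXiv:1804.07286.

\bibitem{Lawler} G.~F. Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem{LR} G.~F. Lawler and M.~A. Rezaei. Minkowski content and natural parameterization for the Schramm--Loewner evolution. \emph{Ann. Probab.} 43 (2015), 1082--1120.

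\bibitem{LSW1} G.~F. Lawler, O.~Schramm, and W.~Werner. Values of Brownian intersection exponents I: Half-plane exponents. \emph{Acta Math.} 187 (2001), 237--273.

\bibitem{LSWrest} G.~F. Lawler, O.~Schramm, and W.~Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16 (2003), 917--955.

\bibitem{LS} G.~F. Lawler and S.~Sheffield. A natural parametrization for the Schramm--Loewner evolution. \emph{Ann. Probab.} 39 (2011), 1896--1937.

\bibitem{LV} G.~F. Lawler and F.~Viklund. Convergence of loop-erased random walk in the natural parameterization. \emph{Duke Math. J.} 170 (2021).

\bibitem{LZ} G.~F. Lawler and W.~Zhou. SLE curves and natural parametrization. \emph{Ann. Probab.} 41 (2013), 1556--1584.

\bibitem{MY} J.~Miller and Y.~Yuan. Minkowski content construction of the CLE gasket measure. arXiv:2604.13845.

\bibitem{Nolin} P.~Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13 (2008), 1562--1623.

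\bibitem{FK} OpenAI. Natural occupation measures for critical square-lattice FK interfaces. Preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Schramm} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118 (2000), 221--288.

\bibitem{Smirnov} S.~Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 239--244.

\bibitem{SW} S.~Smirnov and W.~Werner. Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.} 8 (2001), 729--744.

\bibitem{Zhan04} D.~Zhan. Stochastic Loewner evolution in doubly connected domains. \emph{Probab. Theory Related Fields} 129 (2004). arXiv:math/0310350.

\bibitem{Zhan26} D.~Zhan. An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066.

\end{thebibliography}
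\end{document}
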